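\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times,cite,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Two positive normalized solutions for nonlinear Schr\"odinger systems by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Gou and Jeanjean on two coupled nonlinear Schr\"odinger equations in $\R^N$ with prescribed masses, when the self-interactions and the coupling lie on opposite sides of the mass-critical exponent $2+\frac4N$. For small coupling there is a local minimizer, whose minimizing sequences are compact up to translation, and a second positive solution with positive energy. Compactness follows from a pointwise inequality for $\sqrt{u^2+v^2}$, which replaces the coupled rearrangement. The second solution minimizes the maximum of the energy along dilations. We use no Palais--Smale sequence, linking argument, Pohozaev identity or uniqueness theorem. The proof also gives the second solution for $N=1$ and, for mass-subcritical self-interactions, in every dimension without further conditions on the exponents.
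\end{abstract}

\section{Introduction}

Let $a_1,a_2,\mu_1,\mu_2,\beta>0$. We study the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
-\Delta u_1&=\lambda_1u_1+\mu_1|u_1|^{p_1-2}u_1+\beta r_1|u_1|^{r_1-2}u_1|u_2|^{r_2},\\
-\Delta u_2&=\lambda_2u_2+\mu_2|u_2|^{p_2-2}u_2+\beta r_2|u_1|^{r_1}|u_2|^{r_2-2}u_2
\end{aligned}
\right.
\end{equation}
in $\R^N$, together with the conditions
\begin{equation}\label{mass}
\int_{\R^N}|u_1|^2\,dx=a_1,\qquad \int_{\R^N}|u_2|^2\,dx=a_2 .
\end{equation}
The unknowns are $u=(u_1,u_2)\in H:=H^1(\R^N)\times H^1(\R^N)$ and $(\lambda_1,\lambda_2)\in\R^2$. A solution is called positive if $u_1>0$ and $u_2>0$. Such solutions describe standing waves in models of binary condensates and of nonlinear optics, where the two masses are conserved. They are critical points of
\[
J(u):=\frac12K(u)-\int_{\R^N}F(u)\,dx,\qquad K(u):=\int_{\R^N}|\nabla u_1|^2+|\nabla u_2|^2\,dx,
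\]
on the set $S:=\{u\in H:\eqref{mass}\text{ holds}\}$, where
\[
F(s_1,s_2):=\frac{\mu_1}{p_1}|s_1|^{p_1}+\frac{\mu_2}{p_2}|s_2|^{p_2}+\beta|s_1|^{r_1}|s_2|^{r_2}.
\]

When $p_1$, $p_2$ and $r_1+r_2$ are all below $2+\frac4N$, the functional $J$ has a global minimizer on $S$. The minimizing sequences are then compact up to translation \cite{GJ1}; the proof uses the coupled rearrangement of Shibata \cite{Sh,Ik}. When one of these exponents is above $2+\frac4N$, $J$ is unbounded below on $S$, and solutions were found by minimax methods in \cite{BJ,BJS}, following \cite{Je}. Gou and Jeanjean \cite{GJ} treated the two mixed cases
\begin{itemize}
\item[$(H_0)$] $N\ge1$, \ $r_1,r_2>1$, \ $2<p_1,p_2<2+\frac4N<r_1+r_2<2^*$;
\item[$(H_1)$] $N\ge1$, \ $r_1,r_2>1$, \ $r_1+r_2<2+\frac4N<p_1,p_2<2^*$.
\end{itemize}
Their first solution comes from the local problem
\begin{equation}\label{locmin}
m:=\inf\{J(u):u\in S\cap\cB(\rho_0)\},\qquad \cB(\rho):=\{u\in H:K(u)<\rho\}.
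\end{equation}
They analyse it through subadditivity, a splitting into two profiles, and the strict form of Shibata's inequality. Their second solution is the limit of a special Palais--Smale sequence, produced by a mountain pass under $(H_0)$ and by a two-dimensional linking under $(H_1)$.

Sobolev critical versions have been studied since. The case $p_1=p_2=2^*$, $N=3,4$, is treated in \cite{ZZZ}. The case $r_1+r_2=2^*$, $N\geq3$, is treated in \cite{GHSZ}, without the restrictions on the exponents that \cite{GJ} imposes for $N\ge5$. Both papers obtain the second solution by a mountain pass argument, and \cite{GHSZ} again uses the coupled rearrangement.

Our purpose is to give a simpler proof of the following statements, which contain Theorems 1.1 and 1.2 of \cite{GJ}.

\begin{thm}\label{thm1}
Assume $(H_0)$ and let $a_1,a_2>0$. There are $\rho_0,\beta_0>0$ such that the following holds for $0<\beta\le\beta_0$.
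\begin{itemize}
\item[(i)] Every minimizing sequence for \eqref{locmin} has a subsequence which, after translations, converges in $H$. Problem \eqref{sys}--\eqref{mass} has a positive solution $v\in\cB(\rho_0)$ with $J(v)=m<0$.
\item[(ii)] Problem \eqref{sys}--\eqref{mass} has a positive solution $u$ with $J(u)>0$.
\end{itemize}
If $N\le4$, then $\lambda_1,\lambda_2<0$ for both solutions.
\end{thm}

\begin{thm}\label{thm2}
Assume $(H_1)$ and let $a_1,a_2>0$. There are $\rho_0,\beta_0>0$ such that the following holds for $0<\beta\le\beta_0$.
\begin{itemize}
\item[(i)] If $N\le4$, or if $N\ge5$ and $r_i\ge\big(\frac{r_1+r_2}2-1\big)N$ for $i=1,2$, then the conclusions of Theorem \ref{thm1}(i) hold.
\item[(ii)] If $N\le4$, problem \eqref{sys}--\eqref{mass} has a positive solution $u$ with $J(u)>0$.
\end{itemize}
If $N\le4$, then $\lambda_1,\lambda_2<0$ for both solutions.
\end{thm}

\begin{remark}
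In \cite{GJ} both parts (ii) require $N\ge2$. For $N\ge5$, Theorem \ref{thm1}(ii) is proved there when $\max_ip_i\le r_1+r_2-\frac2N$ or $|p_1-p_2|\le\frac2N$, and the general case is conjectured in \cite[Remark 1.3]{GJ}.
\end{remark}

\begin{remark}
The proof is not perturbative: $\rho_0$ and $\beta_0$ are given by \eqref{choice} and \eqref{small} in terms of Gagliardo--Nirenberg constants. In Theorems \ref{thm1} and \ref{thm2}(i) one can take $\beta_0\to\infty$ as $a_1,a_2\to0$. The same growth is asserted for Theorem \ref{thm2}(ii) in \cite[Remark 1.3]{GJ}. It is not part of that theorem, and we obtain it only under a side condition; see Remark \ref{last}.
\end{remark}

The proof rests on three observations.

First, two configurations can be merged by adding their densities. This adds the masses, does not increase the total kinetic energy, and strictly increases $F$ wherever the two overlap. If a minimizing sequence splits, we slide the escaping part back and merge it with the weak limit, which lowers the energy by a fixed amount.

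Second, let $\Phi(u)$ be the supremum of $J$ over the mass-preserving dilations of $u$. A concavity property shows that $\Phi$ is $C^1$ where it is positive and finite. Since $\Phi$ is dilation invariant, minimizing sequences can be normalized by $K=1$, and the direct method applies at once.

Third, under $(H_1)$ the smaller of the two coupling exponents, say $r_2$, is below $1+\frac2N$. This makes it profitable to add a small second component to a pair $(f,0)$. We therefore minimize $\Phi$ over a dilation invariant set where the first component dominates, and no linking is needed.

Several ingredients are borrowed. The gradient inequality behind the merging is classical \cite[Theorem 7.8]{LL}. Minimizing the maximum along dilations is a form of the Pohozaev constraint method \cite{Je,BS,So}, and the normalization of minimizing sequences is that of Weinstein \cite{We}. Replacing $L^2$ spheres by balls, which fixes the sign of the multipliers, comes from \cite{BM,MS}. It is combined with symmetrization and a Liouville theorem in \cite{JZZ,ZZZ}, and Lemma \ref{mult} below is of this known type. The use of the Liouville theorem goes back to \cite{Ik}. Excluding a vanishing component by means of a small coupling exponent is also a familiar device; see for instance \cite{JZZ}. Lemma \ref{geo} and the idea of restoring lost mass by a spread-out function are taken from \cite{GJ}. We are not aware of an earlier use, for this problem, of the merging argument or of the localized minimization of $\Phi$.

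Section \ref{pre} contains the tools. Parts (i) of the theorems are proved in Section \ref{first}, and parts (ii) in Section \ref{second}.

\begin{notation}
Functions are real valued, $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $2^*=\frac{2N}{N-2}$ if $N\ge3$, $2^*=\infty$ if $N\le2$. The index $i$ ranges over $\{1,2\}$ and $j$ over $\{1,2,3\}$. We put $p_3:=r_1+r_2$, \ $\sigma_j:=\frac N2(p_j-2)$,
\[
P_i(u):=\frac{\mu_i}{p_i}\|u_i\|_{p_i}^{p_i},\qquad P_3(u):=\beta\int_{\R^N}|u_1|^{r_1}|u_2|^{r_2}\,dx,\qquad P:=\sum_jP_j,
\]
and
\[
D:=\{u\in H:\|u_1\|_2^2\le a_1,\ \|u_2\|_2^2\le a_2\}.
\]
\end{notation}

\section{Preliminary results}\label{pre}

Throughout, $(H_0)$ or $(H_1)$ holds. Then $0<\sigma_j<p_j$, and
\[
\sigma_1,\sigma_2<2<\sigma_3\ \text{ under }(H_0),\qquad \sigma_3<2<\sigma_1,\sigma_2\ \text{ under }(H_1).
\]
The functionals $K$ and $P_j$ are $C^1$ on $H$. The dilation $u^t(x):=t^{N/2}u(tx)$, $t>0$, preserves both masses, and
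\begin{equation}\label{dil}
J(u^t)=\frac{t^2}2K(u)-\sum_jt^{\sigma_j}P_j(u).
\end{equation}
By the Gagliardo--Nirenberg inequality and $|s_1|^{r_1}|s_2|^{r_2}\le|s_1|^{p_3}+|s_2|^{p_3}$,
\begin{equation}\label{GN}
P_i(u)\le C_i\|\nabla u_i\|_2^{\sigma_i},\qquad P_3(u)\le\beta C_3K(u)^{\sigma_3/2}\qquad\text{for }u\in D.
\end{equation}
We let $C_1,C_2,C_3$ be the best constants in \eqref{GN}. They do not depend on $\beta$, and they tend to $0$ as $a_1,a_2\to0$.

We use three more standard facts.

\begin{itemize}
\item[(a)] \emph{Lions' lemma} \cite[Lemma I.1]{Li}. If $\{u^n\}$ is bounded in $H$ and $P(u^n)\not\to0$, then along a subsequence some translates $u^n(\cdot+x_n)$ converge, weakly in $H$ and a.e., to a nonzero limit.

\item[(b)] \emph{The Brezis--Lieb lemma} \cite[Theorem 2]{BL}. If $u^n\to u$ weakly in $H$ and a.e., then $P(u^n)=P(u)+P(u^n-u)+o(1)$. It applies because each term $G$ of $F$ is $C^1$ and homogeneous of some degree $p_j$, so that $|G(s+s')-G(s)|\le\eps|s|^{p_j}+C_\eps|s'|^{p_j}$.

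\item[(c)] \emph{Schwarz symmetrization} \cite[Chapter 3 and Lemma 7.17]{LL}. Replacing each $u_i$ by the symmetric decreasing rearrangement of $|u_i|$ preserves the masses, $P_1$ and $P_2$. It does not increase $K$ and does not decrease $P_3$. A bounded sequence of symmetric decreasing functions in $H^1(\R^N)$ is relatively compact in $L^q(\R^N)$ for $2<q<2^*$. This holds for all $N\geq1$, by Rellich's theorem and the bound $f(x)\le C\|f\|_2|x|^{-N/2}$.
\end{itemize}

For $s,s'\in\R^2$ define
\[
s\oplus s':=\Big(\sqrt{s_1^2+s_1'^2},\ \sqrt{s_2^2+s_2'^2}\Big),
\]
and for $u,v\in H$ define $u\oplus v$ pointwise.

\begin{lem}\label{merge}
For all $s,s'\in\R^2$,
\begin{equation}\label{super}
F(s\oplus s')\ge F(s)+F(s'),\quad\text{with strict inequality if $s\ne0$ and $s'\ne0$.}
\end{equation}
If $u,v\in H$, then $w:=u\oplus v$ belongs to $H$ and
\[
\|w_i\|_2^2=\|u_i\|_2^2+\|v_i\|_2^2,\qquad K(w)\le K(u)+K(v),\qquad J(w)\le J(u)+J(v).
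\]
\end{lem}

\begin{proof}
Let $z=s\oplus s'$. Since $p_i>2$, we have $|s_i|^{p_i}+|s_i'|^{p_i}\le z_i^{p_i}$, strictly if $s_is_i'\neq0$. Since $r_i>1$, the Cauchy--Schwarz inequality gives
\[
|s_1|^{r_1}|s_2|^{r_2}+|s_1'|^{r_1}|s_2'|^{r_2}\le z_1^{r_1-1}z_2^{r_2-1}\big(|s_1s_2|+|s_1's_2'|\big)\le z_1^{r_1}z_2^{r_2}.
\]
If $s,s'\ne0$ and $s_1s_1'=s_2s_2'=0$, then $s$ and $s'$ lie on different axes. In that case the left side is zero and the right side is positive. This proves \eqref{super}.

Next, $w_i\in H^1(\R^N)$, with $\nabla w_i=(u_i\nabla u_i+v_i\nabla v_i)/w_i$ where $w_i>0$ and $\nabla w_i=0$ a.e.\ elsewhere \cite[Theorem 6.17]{LL}. Hence $|\nabla w_i|^2\le|\nabla u_i|^2+|\nabla v_i|^2$, and the remaining assertions follow.
\end{proof}

Under $(H_0)$, unused mass can always be spent to lower the energy.

\begin{lem}\label{add}
Assume $(H_0)$. Let $u\in D\setminus S$ and $\eta,T>0$. There is $w\in D\setminus\{0\}$ with $K(w)\le K(u)+\eta$, with $P_j(w)\ge P_j(u)$ for all $j$, and with
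\[
J(w^t)<J(u^t)\qquad\text{for }0<t\le T.
\]
\end{lem}

\begin{proof}
Suppose for instance that $\|u_1\|_2^2<a_1$, and take $\phi=(f,0)\in H$ with $\|f\|_2^2=a_1-\|u_1\|_2^2$. As $\sigma_1<2$, we have $J(\phi^t)<0$ for all small $t>0$. By Lemma \ref{merge}, $w:=u\oplus\phi^\tau$ satisfies $K(w)\le K(u)+\tau^2K(\phi)$ and $J(w^t)\le J(u^t)+J(\phi^{\tau t})$. Also $w_i\ge|u_i|$. So $w$ has the required properties when $\tau$ is small.
\end{proof}

The next lemma turns our minimizers into solutions.

\begin{lem}\label{mult}
Let $u\in D$ have nonnegative, nonzero components, and suppose that
\begin{equation}\label{VI}
J'(u)[v-u]\ge0\qquad\text{for all }v\in D.
\end{equation}
Then $u$ is a positive solution of \eqref{sys} with $\lambda_1,\lambda_2\le0$. If $N\le4$, then $\lambda_1,\lambda_2<0$ and $u\in S$.
\end{lem}

\begin{proof}
Let $\varphi\in H^1(\R^N)$ satisfy $\int u_i\varphi\,dx<0$. Replacing $u_i$ by $u_i+\eps\varphi$ keeps $u$ in $D$ for small $\eps>0$. Thus the linear form $\partial_iJ(u)$ is nonnegative on this half-space, which means that $\partial_iJ(u)=\lambda_iu_i$ with $\lambda_i\le0$. If $\|u_i\|_2^2<a_i$, every $\varphi$ is admissible, and so $\lambda_i=0$. Elliptic regularity and the strong maximum principle give $u_i>0$.

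Let $N\le4$ and suppose that $\lambda_i=0$, so that $-\Delta u_i\ge\mu_iu_i^{p_i-1}$. Take $0\le\chi\in C_c^\infty(\R^N)$ equal to $1$ on the unit ball. Testing with $\chi(\cdot/R)$ gives
\[
\mu_i\int_{|x|<R}u_i^{p_i-1}\,dx\le R^{\frac N2-2}\|\Delta\chi\|_2\Big(\int_{|x|>R}u_i^2\,dx\Big)^{1/2}\to0\qquad\text{as }R\to\infty,
\]
which is impossible. Hence $\lambda_i<0$, and therefore $\|u_i\|_2^2=a_i$.
\end{proof}

Since $D$ is convex, \eqref{VI} holds at every local minimizer of $J$ on $D$. It also holds at a local minimizer on $D$ of any functional whose derivative at that point equals $J'(u)$.

\section{Proofs of Theorems \ref{thm1}(i) and \ref{thm2}(i)}\label{first}

Fix $\rho_0>0$, and then $\beta_0>0$, such that
\begin{equation}\label{choice}
\sum_ip_iC_i\rho_0^{\sigma_i/2-1}\le\frac12,\qquad \beta_0C_3\rho_0^{\sigma_3/2-1}\le\frac18 .
\end{equation}
The first inequality holds for large $\rho_0$ under $(H_0)$ and for small $\rho_0$ under $(H_1)$. For small masses one can take $\rho_0=1$ and $\beta_0=1/(8C_3)$. From now on $0<\beta\le\beta_0$. We relax \eqref{locmin} to
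\[
\widetilde m:=\inf_AJ,\qquad A:=\{u\in D:K(u)\le\rho_0\}.
\]
The set $A$ is bounded and weakly closed in $H$.

\begin{lem}\label{geo}
We have $-\infty<\widetilde m<0$, and $J(u)\ge\rho_0/8$ whenever $u\in D$ and $K(u)=\rho_0$. Under $(H_1)$,
\begin{equation}\label{self}
p_iP_i(u)\le\tfrac12\|\nabla u_i\|_2^2\qquad\text{for }u\in A.
\end{equation}
\end{lem}

\begin{proof}
Take $u\in D$ with all $P_j(u)>0$. Some $\sigma_j$ is below $2$, so \eqref{dil} gives $u^t\in A$ and $J(u^t)<0$ for small $t$. The other claims follow from \eqref{GN} and \eqref{choice}, since $p_i>2$ and, under $(H_1)$, $\sigma_i>2$.
\end{proof}

\begin{lem}\label{comp}
Let $u^n\in A$ and $J(u^n)\to\widetilde m$. Along a subsequence and after translations, $u^n$ converges weakly to a minimizer $u$ of $J$ on $A$, and $K(u^n)\to K(u)$.
\end{lem}

\begin{proof}
We have $P(u^n)\ge-J(u^n)\to-\widetilde m>0$. By (a) we may assume that $u^n\to u\in A\setminus\{0\}$ weakly and a.e. Put $v^n:=u^n-u$. By weak convergence and (b),
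\begin{equation}\label{split}
E(u^n)=E(u)+E(v^n)+o(1),
\end{equation}
where $E$ stands for $K$, $P$, $J$ or either of the two masses.

Suppose that $P(v^n)\not\to0$. By (a), along a subsequence some translates $\tilde v^n$ of $v^n$ converge a.e.\ to some $v\in H\setminus\{0\}$. By Fubini's theorem, $\iint|u(x)|^2|v(x+z)|^2\,dx\,dz>0$. After one more fixed translation of $\tilde v^n$, we may therefore assume that $u$ and $v$ are both nonzero on a set of positive measure.

Let $w^n:=u\oplus\tilde v^n$. By \eqref{super} and Fatou's lemma,
\[
\liminf_{n\to\infty}\big[P(w^n)-P(u)-P(v^n)\big]\ge\int_{\R^N}F(u\oplus v)-F(u)-F(v)\,dx=:\delta>0.
\]
Lemma \ref{merge} and \eqref{split} now give
\[
\|w_i^n\|_2^2\le a_i+o(1),\qquad K(w^n)\le\rho_0+o(1),\qquad J(w^n)\le\widetilde m-\delta+o(1).
\]
Hence $\theta_nw^n\in A$ for suitable numbers $\theta_n\to1$, and $J(\theta_nw^n)=J(w^n)+o(1)<\widetilde m$ for large $n$. This is a contradiction.

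Thus $P(u^n)\to P(u)$. Since $K(u)\le\liminf K(u^n)$ and $J(u)\ge\widetilde m$, it follows that $J(u)=\widetilde m$ and $K(u^n)\to K(u)$.
\end{proof}

\begin{lem}\label{full}
Under the assumptions of Theorem \ref{thm1} or of Theorem \ref{thm2}(i), every minimizer $u$ of $J$ on $A$ belongs to $S\cap\cB(\rho_0)$.
\end{lem}

\begin{proof}
By Lemma \ref{geo}, $K(u)<\rho_0$, so $u$ is a local minimizer of $J$ on $D$. Passing to $(|u_1|,|u_2|)$, we may assume that $u_i\ge0$.

Under $(H_0)$, if $u\notin S$, then Lemma \ref{add} with $T=1$ and $\eta=\rho_0-K(u)$ contradicts minimality.

Under $(H_1)$, \eqref{self} and $J(u)<0$ force $P_3(u)>0$, so both components are nonzero. If $N\le4$, Lemma \ref{mult} gives $u\in S$. In the remaining case $r_1,r_2\ge\sigma_3$. Suppose for instance that $\|u_1\|_2^2<a_1$, and put $z(t):=(t^{-1}u_1^t,u_2^t)$. For $t<1$ close to $1$ we have $z(t)\in A$. Moreover
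\[
J(z(t))=\tfrac12\|\nabla u_1\|_2^2+\tfrac{t^2}2\|\nabla u_2\|_2^2-t^{\sigma_1-p_1}P_1(u)-t^{\sigma_2}P_2(u)-t^{\sigma_3-r_1}P_3(u).
\]
The derivative at $t=1$ is
\[
\big(\|\nabla u_2\|_2^2-\sigma_2P_2(u)\big)+(p_1-\sigma_1)P_1(u)+(r_1-\sigma_3)P_3(u),
\]
which is positive by \eqref{self} and $\sigma_i<p_i$. So $J(z(t))<J(u)$ for $t<1$ close to $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}(i) and \ref{thm2}(i)]
By Lemmas \ref{comp} and \ref{full}, $\widetilde m$ is attained in $S\cap\cB(\rho_0)$, so $m=\widetilde m<0$. Hence Lemma \ref{comp} applies to every minimizing sequence $\{u^n\}$ for \eqref{locmin}. The weak limit $u$ lies in $S$ by Lemma \ref{full}, and $K(u^n)\to K(u)$. Thus the norms converge, and the convergence is strong in $H$.

Finally, $v:=(|u_1|,|u_2|)\in S\cap\cB(\rho_0)$ is a local minimizer of $J$ on $D$. By Lemma \ref{mult} it is a positive solution, with $\lambda_1,\lambda_2<0$ if $N\le4$.
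\end{proof}

\section{Proofs of Theorems \ref{thm1}(ii) and \ref{thm2}(ii)}\label{second}

Define
\[
\Phi(u):=\sup_{t>0}J(u^t),\qquad U:=\{u\in H:0<\Phi(u)<\infty\}.
\]
The functional $\Phi$ is dilation invariant. Every $u\in D\setminus\{0\}$ has a dilation with $K=\rho_0$, so Lemma \ref{geo} gives
\begin{equation}\label{pos}
\Phi\ge\rho_0/8\qquad\text{on }D\setminus\{0\}.
\end{equation}

\begin{lem}\label{fibre}
The set $U$ is open. For $u\in U$ the supremum defining $\Phi(u)$ is attained at a unique point $t(u)$. The maps $u\mapsto t(u)$ and $\Phi$ are $C^1$ on $U$, and $\Phi'(u)=J'(u)$ if $t(u)=1$.
\end{lem}

\begin{proof}
For $u\ne0$, \eqref{dil} shows that $\Phi(u)<\infty$ if and only if $P_j(u)>0$ for some $j$ with $\sigma_j>2$. This condition and the condition $\Phi(u)>0$ are both open.

Let $u\in U$ and $h(s):=J(u^{e^s})$. Then $h'(s)=e^{2s}q(u,s)$, where
\[
q(u,s):=K(u)-\sum_j\sigma_jP_j(u)e^{(\sigma_j-2)s}.
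\]
The function $q(u,\cdot)$ is concave and tends to $-\infty$ as $s\to+\infty$. It is positive somewhere, because $h(-\infty)=0<\sup h$. Hence it is positive exactly on an interval $(s_-,s_+)$, where $s_-=-\infty$ is allowed, and $s_+$ is its only zero with $\partial_sq<0$. It follows that $h\le0$ to the left of this interval, that $h$ increases on it, and that $h$ strictly decreases to its right. So $t(u)=e^{s_+}$ is the unique maximum point.

The implicit function theorem shows that $s_+$ is a $C^1$ function of $u$. Now differentiate $\Phi(u)=\frac12t(u)^2K(u)-\sum_jt(u)^{\sigma_j}P_j(u)$. The terms containing $t'(u)$ cancel because $h'(s_+)=0$, and the last assertion follows.
\end{proof}

For $\kappa\ge0$ let
\[
\cC_\kappa:=\big\{u\in D\setminus\{0\}:\kappa P_2(u)^{1/\sigma_2}\le P_1(u)^{1/\sigma_1}\big\},\qquad c_\kappa:=\inf_{\cC_\kappa}\Phi .
\]
This set is invariant under dilations and symmetrization, and $\cC_0=D\setminus\{0\}$.

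\begin{lem}\label{exist}
We have $0<c_\kappa<\infty$. There is $u\in\cC_\kappa$, with nonnegative and symmetric decreasing components, such that $J(u)=\Phi(u)=c_\kappa$.
\end{lem}

\begin{proof}
Positivity follows from \eqref{pos}. Finiteness follows by testing with $(f,\eps f)$, where $0<\|f\|_2^2\le a_1$ and $\eps>0$ is small.

By (c) and \eqref{dil}, symmetrization does not increase $\Phi$. After symmetrizing and then dilating, we obtain a minimizing sequence $\{u^n\}$ with symmetric decreasing components and $K(u^n)=1$. By (c), along a subsequence, $u^n\rightharpoonup u\in D$ and $P_j(u^n)\to P_j(u)$ for all $j$. For every $t>0$,
\[
J(u^t)\le\frac{t^2}2-P(u^t)=\lim_{n\to\infty}J\big((u^n)^t\big)\le c_\kappa .
\]
The bound $\frac{t^2}2-P(u^t)\le c_\kappa$ for large $t$ shows that $u\ne0$. Hence $u\in\cC_\kappa$ and $\Phi(u)=c_\kappa$. It remains to replace $u$ by $u^{t(u)}$.
\end{proof}

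\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Take $\kappa=0$, and let $u$ be given by Lemma \ref{exist}. As $\Phi(u)<\infty$, we have $P_3(u)>0$. Since $\sigma_3>2$, there is $T>0$ such that $J(u^t)+t^2/2\le0$ for $t\ge T$.

Suppose that $u\notin S$, and let $w\in\cC_0$ be given by Lemma \ref{add} with this $T$ and $\eta=1$. Then
\[
J(w^t)<J(u^t)\le c_0\quad\text{for }t\le T,\qquad J(w^t)\le J(u^t)+t^2/2\le0\quad\text{for }t\ge T.
\]
The supremum $\Phi(w)$ is attained, so $\Phi(w)<c_0$, which is impossible.

Thus $u\in S$. Since $u$ is a local minimizer of $\Phi$ on $D$ and $\Phi'(u)=J'(u)$, inequality \eqref{VI} holds. By Lemma \ref{mult}, $u$ is a positive solution, with $\lambda_1,\lambda_2<0$ if $N\le4$. Its energy is $c_0>0$.
\end{proof}

Now assume $(H_1)$, and label the components so that $r_2\le r_1$. Then
\begin{equation}\label{r2}
r_2<1+\tfrac2N .
\end{equation}
By \eqref{GN}, for $u\in D$,
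\begin{equation}\label{gi}
\tfrac12\|\nabla u_i\|_2^2-P_i(u)\ge g_i(P_i(u)),\qquad\text{where}\quad g_i(y):=\tfrac12(y/C_i)^{2/\sigma_i}-y .
\end{equation}
As $\sigma_i>2$, the function $g_i$ has a positive maximum $l_i$ on $(0,\infty)$, attained at a point $y_i$. These numbers do not depend on $\beta$. Put
\[
\kappa:=y_1^{1/\sigma_1}y_2^{-1/\sigma_2},\qquad \theta_i:=\frac{p_3-2}{p_i-2}\in(0,1),\qquad M:=\sum_ia_i^{1-\theta_i}\Big(\frac{p_iy_i}{\mu_i}\Big)^{\theta_i},
\]
and decrease $\beta_0$, if necessary, so that
\begin{equation}\label{small}
\beta_0M<l_2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $u$ be given by Lemma \ref{exist} for this $\kappa$.

\emph{Step 1: the inequality defining $\cC_\kappa$ is strict at $u$.} Every nonzero $v=(f,0)\in D$ belongs to $\cC_\kappa$, and
\[
\Phi(v)=\max_{y>0}\Big[\tfrac12(y/C_v)^{2/\sigma_1}-y\Big],\qquad C_v:=P_1(v)/\|\nabla f\|_2^{\sigma_1}.
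\]
The supremum of the numbers $C_v$ is the best constant $C_1$. Hence $c_\kappa\le l_1$.

If $\kappa P_2(u)^{1/\sigma_2}=P_1(u)^{1/\sigma_1}$, then some dilation $w$ of $u$ satisfies both $P_1(w)=y_1$ and $P_2(w)=y_2$. Interpolating between $L^2$ and $L^{p_i}$, we get $P_3(w)\le\beta\sum_i\|w_i\|_{p_3}^{p_3}\le\beta M$. By \eqref{gi} and \eqref{small},
\[
c_\kappa\ge J(w)\ge l_1+l_2-\beta M>l_1,
\]
a contradiction. So the inequality is strict. In particular $u_1\ne0$, and $u$ is a local minimizer of $\Phi$ on $D$.

\emph{Step 2: $u_2\ne0$.} Suppose that $u=(f,0)$. For $0<\eps<1$ set $f_\eps:=\eps f$ if $N\ge2$, and $f_\eps(x):=\eps f(\eps x)$ if $N=1$. Since $f$ is symmetric decreasing, in both cases
\[
f_\eps\ge\eps f,\qquad \|\nabla f_\eps\|_2^2\le\eps^{1+2/N}\|\nabla f\|_2^2,\qquad \|f_\eps\|_2\to0\ \text{ as }\eps\to0 .
\]
Thus $v_\eps:=(f,f_\eps)$ tends to $u$ in $H$ and belongs to $D$ for small $\eps$. By Lemma \ref{fibre}, $t_\eps:=t(v_\eps)\to1$. Dropping the term $P_2$, we find
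\[
\Phi(v_\eps)\le J(u^{t_\eps})+\tfrac12t_\eps^2\,\eps^{1+2/N}\|\nabla f\|_2^2-\beta t_\eps^{\sigma_3}\eps^{r_2}\|f\|_{p_3}^{p_3}.
\]
By \eqref{r2}, the right side is less than $\Phi(u)$ for small $\eps$. This contradicts Step 1.

\emph{Step 3: conclusion.} Since $u$ is a local minimizer of $\Phi$ on $D$ and $\Phi'(u)=J'(u)$, inequality \eqref{VI} holds. Both components are nonzero and $N\le4$. By Lemma \ref{mult}, $u$ is a positive solution of \eqref{sys}--\eqref{mass} with $\lambda_1,\lambda_2<0$. Its energy is $c_\kappa>0$.
\end{proof}

\begin{remark}\label{last}
(i) The solution just found has energy at most $l_1$, while the linking solution of \cite{GJ} has energy above $\max\{l_1,l_2\}$. They are therefore different solutions.

(ii) If $r_1,r_2<2$, which is automatic for $N=4$, one can take $\kappa=0$ and drop \eqref{small}. Step 1 is then unnecessary, and Step 2, with $f_\eps=\eps f$, applies to either component. In this case $\beta_0\to\infty$ as $a_1,a_2\to0$.

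(iii) In general, $l_i=(\frac{\sigma_i}2-1)y_i\to\infty$ as $a_i\to0$. Hence $l_2/M\to\infty$ when $a_1,a_2\to0$ with $l_1/l_2$ bounded. In particular, every $\beta>0$ is admissible for suitable small masses.
\end{remark}

\end{document}
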